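\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ue}{u_{\mathrm{e}}}
\newcommand{\nl}{\mathrm{nl}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\Large\bfseries A short proof of Hopf bifurcation\\[2pt] at a dynamic boundary of a diffusive field}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Pelz and Scheel on Hopf bifurcation for diffusion on the half line with a dynamic boundary condition, including the case where essential spectrum reaches the imaginary axis. We view the oscillation as the response to a forcing $r\cos s$ of an invertible linear operator whose coefficients depend on the oscillation itself. The resulting system has a triangular derivative at onset, with the identity and a $2\times2$ matrix on the diagonal. One application of the implicit function theorem gives existence, smoothness, and uniqueness together, without Fredholm theory, Lyapunov--Schmidt reduction, or rescaling by the amplitude. Two of the original spectral hypotheses turn out to be redundant.
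\end{abstract}

\section{Introduction}\label{s:1}

We are interested in time-periodic solutions of
\begin{subequations}\label{e:sys}
\begin{align}
\partial_t u&=\partial_{xx}u-\sigma^2u,\qquad x>0,\label{e:bulk}\\
u(t,0)&=u^-(t),\\
\tfrac{d}{dt}u^-&=f(u^-,\partial_nu(t,0),\mu),\label{e:dyn}
\end{align}
\end{subequations}
where $u$ is real, $f\in C^\infty(\R^3)$, $\partial_n=-\partial_x$, and $\mu,\sigma\in\R$ are parameters. Boundary kinetics of this kind appear in a model of planarian regeneration~\cite{SST}. Pelz and Scheel~\cite[Theorem 1.4]{PS} proved that~\eqref{e:sys} undergoes Hopf bifurcations, even at $\sigma=0$, where the linearization has no spectral gap. Our purpose is to prove their theorem more simply. We state it first, then describe the idea and compare it with earlier proofs.

\paragraph{Main result --- assumptions.}
The profile $u^-e^{-\sigma x}$ solves~\eqref{e:bulk} and has flux $\sigma u^-$. We start from a steady state of this form.

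\begin{assumption}[Equilibrium]\label{a:1}
There are $u_*^-,\sigma_*\in\R$ with $f(u_*^-,\sigma_*u_*^-,0)=0$.
\end{assumption}

Let $a_*$ and $b_*$ be the values of $\partial_1f$ and $\partial_2f$ at this point. With the principal square root, the characteristic function is $d_*(\lambda)=\lambda-a_*-b_*\sqrt{\lambda+\sigma_*^2}$.

\begin{assumption}[Imaginary root]\label{a:2}
There is $\omega_*>0$ with $d_*(i\omega_*)=0$.
\end{assumption}

As a function of $\nu=\sqrt{\lambda+\sigma_*^2}$, $d_*$ is a real quadratic polynomial with the nonreal root $\nu_*=\sqrt{i\omega_*+\sigma_*^2}$. Therefore
\begin{equation}\label{e:factor}
\nu^2-\sigma_*^2-a_*-b_*\nu=(\nu-\nu_*)(\nu-\overline{\nu_*})\qquad\text{for all }\nu\in\C .
\end{equation}
Thus $\pm i\omega_*$ are the only roots of $d_*$, and they are simple. Setting $\nu=\sigma_*$ shows that $a_*+b_*\sigma_*\neq0$. The equilibrium hence continues to a smooth family $\ue(\mu,\sigma)$ with
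\[
f(\ue,\sigma\ue,\mu)=0,\qquad \ue(0,\sigma_*)=u_*^-.
\]
Writing $a(\mu,\sigma)$ and $b(\mu,\sigma)$ for $\partial_1f$ and $\partial_2f$ along this family, we also continue $i\omega_*$ to a smooth root $\lambda_*(\mu,\sigma)$ of
\[
d(\lambda;\mu,\sigma)=\lambda-a(\mu,\sigma)-b(\mu,\sigma)\sqrt{\lambda+\sigma^2}.
\]

\begin{assumption}[Transversality]\label{a:3}
We have $\Re\partial_\mu\lambda_*(0,\sigma_*)\neq0$.
\end{assumption}

There are then smooth functions $\mu_*(\sigma)$, $\omega_*(\sigma)$, equal to $0$, $\omega_*$ at $\sigma_*$, with $\lambda_*(\mu_*(\sigma),\sigma)=i\omega_*(\sigma)$.

\paragraph{Main result --- statement.}
Let $S^1=\R/2\pi\Z$ and $H^k=H^k(S^1,\R)$. A \emph{profile} with parameters $(\mu,\omega,\sigma)$, $\omega>0$, is a function $\tilde u$ on $S^1\times[0,\infty)$ with the following two properties. First, $u(t,x)=\tilde u(\omega t,x)$ solves~\eqref{e:sys} classically: $\tilde u,\partial_x\tilde u$ are continuous for $x\geq0$, $\partial_s\tilde u,\partial_{xx}\tilde u$ are continuous for $x>0$, and $\tilde u(\cdot,0)$ is $C^1$. Second,
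\begin{equation}\label{e:far}
|\tilde u(s,x)-u_\infty e^{-\sigma x}|\leq Ce^{-\eta x}
\end{equation}
for some constants $u_\infty$, $C$, and $\eta>\max\{0,-\sigma\}$.

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:1}--\ref{a:3}, there are $r_0,\delta>0$ and, for $|r|,|\sigma-\sigma_*|<r_0$, profiles $\tilde u(s,x;r,\sigma)$ with parameters $(\mu_\nl(r,\sigma),\omega_\nl(r,\sigma),\sigma)$ such that the following hold.
\begin{enumerate}
\item[(i)] The functions $\mu_\nl$ and $\omega_\nl$ are smooth and even in $r$, with $\mu_\nl(0,\sigma)=\mu_*(\sigma)$ and $\omega_\nl(0,\sigma)=\omega_*(\sigma)$.
\item[(ii)] The estimate~\eqref{e:far} holds with a smooth function $u_\infty(r,\sigma)$ and with constants $C$ and $\eta>|\sigma|$ independent of $(r,\sigma)$.
\item[(iii)] Uniformly in $s$ and $\sigma$,
\[
\tilde u(s,0;r,\sigma)=\ue(\mu_*(\sigma),\sigma)+r\cos s+\cO(r^2).
\]
\item[(iv)] Any profile $\tilde u$ with parameters $(\mu,\omega,\sigma)$ and
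\[
|\mu|+|\omega-\omega_*|+|\sigma-\sigma_*|+\|\tilde u(\cdot,0)-u_*^-\|_{H^2}<\delta
\]
is either the equilibrium $\ue(\mu,\sigma)e^{-\sigma x}$, or a shift in $s$ of $\tilde u(\cdot,\cdot\,;r,\sigma)$ for some $r\in(0,r_0)$, with $\mu=\mu_\nl(r,\sigma)$ and $\omega=\omega_\nl(r,\sigma)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]
In~\cite{PS}, simplicity of $i\omega_*$ and absence of other imaginary roots are additional hypotheses; both follow from~\eqref{e:factor}. We also make three points explicit. The constant in~(iii) is omitted from the statement in~\cite{PS}, but is present in the proof there and is needed in general; see Section~\ref{s:3}. Uniqueness is local, and~(iv) uses the same $H^2$-neighborhoods as that proof; Corollary~\ref{c:sup} improves on this. Finally, for $\sigma<0$, the condition $\eta>-\sigma$ excludes the mode $e^{\sigma x}$, as intended in~\cite[Remark 1.5]{PS}.
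\end{remark}

\paragraph{Oscillations as a linear response.}
The deviation $v$ of the boundary value from equilibrium solves an equation $A(v)v=0$, where $A(v)$ is a linear operator with periodic coefficients. Let $P$ be the projection onto first harmonics. Near onset, $A(v)+P$ is invertible, so we can form its response to a unit forcing,
\[
W=(A(v)+P)^{-1}\cos .
\]
For $r\neq0$, solutions with first harmonic $r\cos s$ are exactly the solutions of
\begin{equation}\label{e:idea}
v=rW,\qquad PW=\cos .
\end{equation}
This system is regular at $r=0$. There, the first equation reads $v=0$, and the second becomes the characteristic equation $d(i\omega;\mu,\sigma)=0$. Since the unknown is $v$ itself, uniqueness in the implicit function theorem applies directly to all small solutions.

\paragraph{Reduction and rescaling in earlier proofs.}
The proof in~\cite{PS} passes to an equation on the boundary, a step that we keep together with its function spaces. It then establishes Fredholm properties, identifies the cokernel, splits domain and range, and solves for the complementary component with the implicit function theorem. The reduced equation is expanded, divided by $r$, and solved with a second application of that theorem. Here~\eqref{e:idea} replaces all of these steps. The sequel~\cite{P}, on a bounded interval, again works with Fredholm operators.

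The other classical route, due to Crandall and Rabinowitz~\cite{CR}, substitutes $v=r(\cos+w)$, with $w$ in a complement of the kernel, and divides by $r$. It also uses the implicit function theorem only once. That application, however, only sees solutions for which $w$ is small, and uniqueness among all small $v$ takes a separate a priori estimate. System~\eqref{e:idea} needs neither the complement nor this estimate. The short proof of Ducrot, Kang, and Magal~\cite{DKM} for a renewal equation follows~\cite{CR}, uses the Fredholm alternative, and asserts existence only. Kawanago's abstract version~\cite{Ka} dispenses with compactness but assumes an invertible generator, which is not available here at $\sigma=0$.

The ingredients of~\eqref{e:idea} are classical, and our contribution is to combine them in this way. The factorization $A(v)v$ is Hadamard's lemma. Adding a finite-rank operator to gain invertibility is Schmidt's lemma~\cite{VT}, and related bordered systems are used to locate singular points numerically~\cite{GR}. Describing Hopf bifurcation through a first-harmonic response goes back to harmonic balance~\cite{A,MC}. The half-period shift that gives evenness in $r$ is standard and is also used in~\cite{PS}.

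\paragraph{Outline.}
Section~\ref{s:2} contains the entire proof. Section~\ref{s:3}, which is not needed for it, strengthens the uniqueness statement and puts the assumptions in closed form. Section~\ref{s:4} is a brief discussion.

\section{Proof of Theorem~\ref{t:main}}\label{s:2}

We pass to the boundary, construct the response $W$, solve~\eqref{e:idea}, and read off the assertions.

\paragraph{The equation on the boundary.}
For $\omega>0$ and $y=\sum\hat y_\ell e^{i\ell s}$, put
\[
Ky=\sum_{\ell\in\Z}\nu_\ell\,\hat y_\ell\, e^{i\ell s},\qquad \nu_0=\sigma,\qquad \nu_\ell=\sqrt{i\omega\ell+\sigma^2}\quad(\ell\neq0).
\]
For $\ell\ne0$ we have $2(\Re\nu_\ell)^2=\sigma^2+\sqrt{\sigma^4+\omega^2\ell^2}$, and so $\Re\nu_\ell\geq\Re\nu_1>|\sigma|$.

\begin{lemma}\label{l:bdy}
A profile with boundary value $y=\tilde u(\cdot,0)$ has flux $\partial_n\tilde u(\cdot,0)=Ky$ and satisfies
\begin{gather}
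\tilde u(s,x)=\sum_{\ell\in\Z}\hat y_\ell\,e^{i\ell s-\nu_\ell x},\label{e:ext}\\
\omega y'=f(y,Ky,\mu).\label{e:bdy}
\end{gather}
Conversely, if $y\in H^2$ solves~\eqref{e:bdy}, then~\eqref{e:ext} is a profile, and
\begin{equation}\label{e:decay}
|\tilde u(s,x)-\hat y_0e^{-\sigma x}|\leq C\|y\|_{H^2}\,e^{-x\Re\nu_1}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficients of a profile solve $\hat u_\ell''=\nu_\ell^2\hat u_\ell$. For $\ell\neq0$ they are bounded by~\eqref{e:far}, which excludes $e^{\nu_\ell x}$. For $\ell=0$, \eqref{e:far} excludes the second solution $e^{\sigma x}$, or $x$ if $\sigma=0$, because $\eta>\max\{0,-\sigma\}$. Hence $\hat u_\ell=\hat y_\ell e^{-\nu_\ell x}$, the flux is $Ky$, and~\eqref{e:dyn} becomes~\eqref{e:bdy}.

Conversely, Cauchy--Schwarz gives $\sum(1+|\ell|)|\hat y_\ell|\leq C\|y\|_{H^2}$. This implies~\eqref{e:decay}. Since $|\nu_\ell|^2\leq\omega|\ell|+\sigma^2$, it also lets us differentiate~\eqref{e:ext} termwise, once in $s$ or twice in $x$, up to $x=0$. So~\eqref{e:sys} holds.
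\end{proof}

\paragraph{The linear response.}
Write $y=\ue(\mu,\sigma)+v$, so that $Ky=\sigma\ue+Kv$. For real $v$ and $p$, the fundamental theorem of calculus gives $f(\ue+v,\sigma\ue+p,\mu)=\alpha v+\beta p$, with the smooth functions
\[
(\alpha,\beta)(v,p,\mu,\sigma)=\int_0^1(\partial_1f,\partial_2f)(\ue+\theta v,\sigma\ue+\theta p,\mu)\,d\theta .
\]
At $v=p=0$ they equal $a$ and $b$. Let $c(w)=2\hat w_1$ and $Pw=\Re(c(w)e^{is})$, so that $c(\cos)=1$. For $z=(v,\mu,\omega)\in H^2\times\R^2$, define the linear operator $B=B(z,\sigma):H^2\to H^1$ by
\[
Bw=\omega w'-\alpha(v,Kv,\mu,\sigma)\,w-\beta(v,Kv,\mu,\sigma)\,Kw+Pw .
\]
Then~\eqref{e:bdy} is the equation
\begin{equation}\label{e:B}
Bv=Pv .
\end{equation}

\begin{lemma}\label{l:W}
For $(z,\sigma)$ near $(z_*,\sigma_*)$, where $z_*=(0,0,\omega_*)$, the operator $B$ is invertible, and $W(z,\sigma)=B^{-1}\cos\in H^2$ is smooth in $(z,\sigma)$. At $v=0$,
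\begin{equation}\label{e:W0}
W=\Re\frac{e^{is}}{1+d(i\omega;\mu,\sigma)}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $B$ is smooth in operator norm. For $\ell\neq0$ we have $\nu_\ell=\sqrt{i\ell}\,\sqrt{\omega-i\sigma^2/\ell}$. Every $(\omega,\sigma)$-derivative of the last factor is bounded near $(\omega_*,\sigma_*)$, uniformly in $\ell$, so $K:H^2\to H^1$ is smooth in $(\omega,\sigma)$.

Next, substitution $\varphi\mapsto g\circ\varphi$ into a smooth function $g$ is smooth from $(H^1)^n$ to the Banach algebra $H^1$. Indeed, by the chain rule and $H^1\subset C^0$, such maps are bounded on bounded sets. Applied to $D^2g$ in Taylor's formula, this gives $g(\varphi+h)-g(\varphi)-Dg(\varphi)h=\cO(\|h\|_{H^1}^2)$ in $H^1$. The derivative is therefore multiplication by $Dg\circ\varphi$, again a substitution, and we iterate. Taking $g=\alpha,\beta$, with $\mu,\sigma$ regarded as constant functions, shows that $B$ is smooth.

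At $v=0$, $B$ multiplies the $\ell$-th Fourier coefficient by $i\omega\ell-a-b\nu_\ell$, plus $1$ if $\ell=\pm1$. At $(z_*,\sigma_*)$, by~\eqref{e:factor}, this multiplier is $1$ for $\ell=\pm1$ and $(\nu_\ell-\nu_1)(\nu_\ell-\nu_{-1})\neq0$ otherwise. It is asymptotic to $i\omega_*\ell$, so its modulus is at least a positive constant times $1+|\ell|$. Thus $B(z_*,\sigma_*)$ is invertible. By the Neumann series, $B^{-1}$ exists and is smooth nearby. The multiplier at $\ell=1$ gives~\eqref{e:W0}.
\end{proof}

\paragraph{A regular system.}
For $r\in\R$ and $(z,\sigma)$ as in Lemma~\ref{l:W}, consider
\begin{equation}\label{e:reg}
v-rW(z,\sigma)=0,\qquad c(W(z,\sigma))-1=0 .
\end{equation}

\begin{lemma}\label{l:eq}
A solution of~\eqref{e:reg} solves~\eqref{e:B} and has $c(v)=r$. Conversely, a solution of~\eqref{e:B} with $c(v)=r$ solves~\eqref{e:reg} if $r\neq0$, and has $v=0$ if $r=0$.
\end{lemma}

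\begin{proof}
If~\eqref{e:reg} holds, then $c(v)=r$ and $Bv=r\cos=Pv$. Conversely, $Bv=Pv=r\cos$ gives $v=rW$, and applying $c$ gives $r=r\,c(W)$.
\end{proof}

By~\eqref{e:W0}, $c(W)=1/(1+d(i\omega;\mu,\sigma))$ at $v=0$. Hence $z=(0,\mu_*(\sigma),\omega_*(\sigma))$ solves~\eqref{e:reg} for $r=0$. Differentiating $d(\lambda_*;\mu,\sigma)=0$ gives $\partial_\mu d=-\partial_\lambda d\,\partial_\mu\lambda_*$. At $(z,r,\sigma)=(z_*,0,\sigma_*)$, the $z$-derivative of the left sides of~\eqref{e:reg} is therefore
\[
\begin{pmatrix}I&0\\ *&J\end{pmatrix}:H^2\times\R^2\to H^2\times\C,\qquad
J(\dot\mu,\dot\omega)=d_*'(i\omega_*)\,\big(\partial_\mu\lambda_*\,\dot\mu-i\dot\omega\big).
\]
Since $d_*'(i\omega_*)\neq0$ and $\Re\partial_\mu\lambda_*\neq0$, the real-linear map $J:\R^2\to\C$ is invertible, and so is the full derivative. The implicit function theorem provides a ball $U$ centered at $z_*$ and $r_0>0$ such that, for $|r|,|\sigma-\sigma_*|<r_0$, system~\eqref{e:reg} has exactly one solution
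\[
z(r,\sigma)=\big(v(\cdot\,;r,\sigma),\mu_\nl(r,\sigma),\omega_\nl(r,\sigma)\big)\in U,
\]
which is smooth in $(r,\sigma)$. By Lemmas~\ref{l:eq} and~\ref{l:bdy}, $y=\ue(\mu_\nl,\sigma)+v$ extends to a profile $\tilde u(\cdot,\cdot\,;r,\sigma)$.

\paragraph{Conclusion of the proof.}
We decrease $r_0$ where necessary.

(i) Uniqueness gives $z(0,\sigma)=(0,\mu_*(\sigma),\omega_*(\sigma))$. The shift $s\mapsto s+\pi$ preserves~\eqref{e:bdy} and $U$, and changes the sign of $c(v)$. For $r\neq0$, Lemma~\ref{l:eq} and uniqueness show that it maps $z(r,\sigma)$ to $z(-r,\sigma)$. So $\mu_\nl$ and $\omega_\nl$ are even.

(ii) Put $u_\infty=\hat y_0$ and fix $\eta$ with $|\sigma_*|<\eta<\Re\nu_*$. Then $|\sigma|<\eta<\Re\nu_1$ along the branch, and~\eqref{e:decay} applies.

(iii) Along the branch, $W$ is smooth, and it equals $\cos$ at $r=0$ by~\eqref{e:W0}. Thus $v=rW=r\cos+\cO(r^2)$ in $H^2$. By~(i), $\ue(\mu_\nl,\sigma)=\ue(\mu_*(\sigma),\sigma)+\cO(r^2)$.

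(iv) By Lemma~\ref{l:bdy}, the given profile is determined by $v=\tilde u(\cdot,0)-\ue(\mu,\sigma)$, which solves~\eqref{e:B}. Shift $s$ so that $r:=c(v)$ is real and nonnegative. For small $\delta$ we have $(v,\mu,\omega)\in U$ and $r,|\sigma-\sigma_*|<r_0$. By Lemma~\ref{l:eq}, either $v=0$, or $r>0$ and $(v,\mu,\omega)=z(r,\sigma)$. \qed

\section{Stronger uniqueness and an example}\label{s:3}

\paragraph{Uniformly small boundary data.}
For uniqueness, it is enough to control the quantities that enter $f$.

\begin{cor}\label{c:sup}
After decreasing $\delta$, Theorem~\ref{t:main}(iv) holds with the $H^2$-norm replaced by
\[
\sup_s|\tilde u(s,0)-u_*^-|+\sup_s|\partial_n\tilde u(s,0)-\sigma_*u_*^-| .
\]
\end{cor}

\begin{proof}
Let $y=\tilde u(\cdot,0)\in C^1$ and $y_h=y(\cdot+h)-y$, and write $\|\cdot\|$ for the $L^2$-norm. The values of $(y,Ky,\mu)$ lie in a fixed ball on which $f$ is Lipschitz, so~\eqref{e:bdy} gives
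\[
\|y'\|\leq C\delta,\qquad \|y_h'\|\leq C(\|y_h\|+\|Ky_h\|).
\]
Since $|\nu_\ell|\leq\varepsilon|\ell|+C_\varepsilon$ for every $\varepsilon>0$, we can absorb the last term and obtain $\|y_h'\|\leq C\|y_h\|\leq C|h|\,\|y'\|$. Hence $y\in H^2$ with $\|y''\|\leq C\delta$. Thus $\|y-u_*^-\|_{H^2}\leq C\delta$, and Theorem~\ref{t:main}(iv) applies.
\end{proof}

\paragraph{The assumptions in closed form.}
The quadratic $\nu^2-\sigma^2-a-b\nu$ has nonreal roots with positive real part precisely when $b>0$ and $a+\sigma^2+b^2/4<0$. The corresponding roots $\lambda=a+b\nu$ of $d$ are
\[
\lambda=a+\tfrac12b^2\pm i\,b\sqrt{-a-\sigma^2-\tfrac14b^2}\,.
\]
Assumptions~\ref{a:2} and~\ref{a:3} are therefore equivalent to
\[
2a_*+b_*^2=0,\qquad b_*>2|\sigma_*|,\qquad \partial_\mu(2a+b^2)(0,\sigma_*)\neq0 .
\]
For example, they hold for $f=2(1-u^-)+(2+\mu)\,\partial_nu$, with $\sigma_*=0$ and $u_*^-=1$. At $\sigma=0$ the branch is
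\[
u(t,x)=1+re^{-x}\cos(2t-x),\qquad \mu_\nl=0,\qquad\omega_\nl=2,
\]
which shows that the constant in Theorem~\ref{t:main}(iii) cannot be dropped.

\section{Discussion}\label{s:4}

\paragraph{Essential spectrum.}
As in~\cite{PS}, the absence of a spectral gap is harmless because periodic solutions only sample the frequencies $\omega\ell$. The branch point of the square root can only affect $\ell=0$, where the far-field condition selects the smooth value $\nu_0=\sigma$. By~\eqref{e:factor}, the corresponding multiplier of $B$ at onset is $|\sigma_*-\nu_*|^2$, which is automatically positive.

\paragraph{Direction of branching and stability.}
Our argument concerns the bifurcation theorem only. The expansions of the branch and the spectral stability analysis in~\cite[\S\S3--4]{PS} are separate results, which we neither use nor reprove. It would be interesting to see whether a response operator with a Floquet parameter also shortens the stability analysis.

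\end{document}
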